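\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title{On the Jacobi-Trudi formulas for Schur multiple zeta functions:\\
A proof by deleting the largest letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two Jacobi-Trudi formulas of Nakasuji, Phuksuwan and Yamasaki for Schur multiple zeta functions. Once each entry of a semi-standard tableau is paired with the index of its diagonal, rows and columns obey the same rule, and the two formulas become one identity. This identity is proved by deleting the largest letter of an alphabet, which affects at most one box of the tableau and one row of the determinant. The same argument applies to skew shapes.

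\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11M32, 05E05.
\end{abstract}

\section{Introduction}

The multiple zeta and zeta-star functions
\[
 \zeta(s_1,\ldots,s_n)=\sum_{1\le m_1<\cdots<m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}},\qquad
 \zeta^{\star}(s_1,\ldots,s_n)=\sum_{1\le m_1\le\cdots\le m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}}
\]
are sums over the semi-standard Young tableaux with one column and with one row, respectively. Allowing any shape $\lambda$, Nakasuji, Phuksuwan and Yamasaki \cite{NPY} studied the {\it Schur multiple zeta function}
\begin{equation}
\label{def:SMZ}
 \zeta_{\lambda}({\pmb s})=\sum_{(m_{ij})\in\mathrm{SSYT}(\lambda)}\ \prod_{(i,j)\in D(\lambda)}m_{ij}^{-s_{ij}},
\end{equation}
where ${\pmb s}=(s_{ij})$ assigns a complex number to each box of $\lambda$ (the notation is recalled in Section~\ref{sec:SMZ}). Let $W_\lambda$ be the set of ${\pmb s}$ such that $\Re(s_{ij})\ge 1$ in every box, with strict inequality at the corners. Let $W^{\mathrm{diag}}_\lambda$ consist of those ${\pmb s}\in W_\lambda$ for which $s_{ij}$ depends only on $j-i$; we then write $s_{ij}=a_{j-i}$.

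Our aim is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem~1.1]{NPY}}]
\label{JT}
Let $\lambda=(\lambda_1,\ldots,\lambda_r)$ be a partition with conjugate $\lambda'=(\lambda'_1,\ldots,\lambda'_s)$, and let ${\pmb s}\in W^{\mathrm{diag}}_\lambda$.
\begin{itemize}
\item[$(1)$] {\rm ($H$-type)} If $\Re(s_{i,\lambda_i})>1$ for $1\le i\le r$, then
\begin{equation}
\label{Htype}
 \zeta_\lambda({\pmb s})=\det\left[\zeta^{\star}(a_{1-j},a_{2-j},\ldots,a_{\lambda_i-i})\right]_{1\le i,j\le r}.
\end{equation}
\item[$(2)$] {\rm ($E$-type)} If $\Re(s_{\lambda'_i,i})>1$ for $1\le i\le s$, then
\begin{equation}
\label{Etype}
 \zeta_\lambda({\pmb s})=\det\left[\zeta(a_{j-1},a_{j-2},\ldots,a_{i-\lambda'_i})\right]_{1\le i,j\le s}.
\end{equation}
\end{itemize}
The $(i,j)$ entries have $\lambda_i-i+j$ and $\lambda'_i-i+j$ arguments, respectively. An entry is read as $1$ when this number is zero, and as $0$ when it is negative.
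\end{thm}

For instance, if $\lambda=(2,2)$ and $a_{-1},a_0,a_1$ have real parts greater than $1$, then
\[
 \zeta_{\lambda}\begin{pmatrix}a_0&a_1\\ a_{-1}&a_0\end{pmatrix}
=\begin{vmatrix}\zeta^\star(a_0,a_1)&\zeta^\star(a_{-1},a_0,a_1)\\ \zeta^\star(a_0)&\zeta^\star(a_{-1},a_0)\end{vmatrix}
=\begin{vmatrix}\zeta(a_0,a_{-1})&\zeta(a_1,a_0,a_{-1})\\ \zeta(a_0)&\zeta(a_1,a_0)\end{vmatrix}.
\]

We know of three earlier approaches to Theorem~\ref{JT}. The first is the lattice path method of Lindstr\"om, Gessel and Viennot \cite{L,GV}. It is used in \cite[Section~3]{NPY}, with one path model for each formula, and also in \cite{B1,BC}, in \cite[Theorem~4.33]{B2} and in \cite{KR}. One expands the determinant over families of paths, cancels the intersecting families by a sign-reversing involution, checks that only the identity permutation survives, and matches the remaining families with tableaux. The second approach, in \cite[Section~4]{NPY}, specializes the determinant formulas and the tableau representation which Nakagawa, Noumi, Shirakawa and Yamada \cite{NNSY} obtained for Macdonald's ninth variation of Schur functions by calculating with minors. The third, due to Yu \cite{Y}, works in a Hopf algebra of Young tableaux.

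The proof below is a single induction (Proposition~\ref{prop:key}) which gives both formulas. It needs no paths, no expansion over permutations, no involution and no identity among minors. About determinants it uses only that they are linear in each row, vanish when two rows agree, and equal $1$ on the identity matrix. No result is quoted from the literature. The closest earlier work is \cite{NNSY}; this connection and the other sources of the argument are described in Remark~\ref{rmk:credit}.

Section~\ref{sec:SMZ} fixes notation and settles convergence, and Section~\ref{sec:JT} proves Theorem~\ref{JT}. Section~\ref{sec:skew}, which is not needed for the theorem, treats skew shapes.

\section{Schur multiple zeta functions}
\label{sec:SMZ}

\subsection{Combinatorial notation}

A partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_r)$ has the Young diagram $D(\lambda)=\{(i,j)\,|\,1\le i\le r,\ 1\le j\le\lambda_i\}$, with $|\lambda|$ boxes. Transposing the diagram gives the conjugate $\lambda'$. A {\it corner} is a box with no box to its right and none below it. Thus the corners are the boxes $(i,\lambda_i)$ with $\lambda_i>\lambda_{i+1}$, where we always put $\lambda_{r+1}=0$. The set $\mathrm{SSYT}(\lambda)$ consists of the fillings $(m_{ij})$ of $D(\lambda)$ by positive integers which increase weakly along rows and strictly down columns.

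We write $\zeta^N_\lambda$, $\zeta^N$ and $\zeta^{N\star}$ for the finite sums obtained from $\zeta_\lambda$, $\zeta$ and $\zeta^\star$ by requiring all summation variables to be at most $N$.

\subsection{Absolute convergence}

The next statement is \cite[Lemma~2.1]{NPY}. We give a shorter proof.

\begin{lemma}
\label{lem:conv}
For ${\pmb s}\in W_\lambda$, the series \eqref{def:SMZ} is absolutely convergent. In particular, so are $\zeta(s_1,\ldots,s_n)$ and $\zeta^\star(s_1,\ldots,s_n)$ when all $\Re(s_k)\ge1$ and $\Re(s_n)>1$.
\end{lemma}

\begin{proof}
Put $n=|\lambda|$ and choose $\varepsilon>0$ with $\Re(s_{ij})\ge 1+n\varepsilon$ at every corner. The largest entry $m$ of a semi-standard tableau $(m_{ij})$ occurs at some corner, so
\[
 \prod_{(i,j)} m_{ij}^{\Re(s_{ij})}\ \ge\ m^{n\varepsilon}\prod_{(i,j)} m_{ij}\ \ge\ \prod_{(i,j)} m_{ij}^{1+\varepsilon}.
\]
Hence the absolute values of the terms of \eqref{def:SMZ} sum to at most $\zeta(1+\varepsilon)^n$.
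\end{proof}

\section{Jacobi-Trudi formulas}
\label{sec:JT}

\subsection{Tableaux over an alphabet}

By an {\it alphabet} we mean a finite totally ordered set $P$ in which each letter $p$ has a {\it content} $c(p)\in\mathbb{Z}$ and a {\it weight} $w(p)$ in a fixed commutative ring. A {\it $P$-tableau} of shape $\lambda$ is a filling $(t_{ij})$ of $D(\lambda)$ by letters which increases strictly along both rows and columns and satisfies $c(t_{ij})=j-i$. Put
\[
 Z_P(\lambda)=\sum_{(t_{ij})}\ \prod_{(i,j)\in D(\lambda)}w(t_{ij}),
\]
where the sum runs over these tableaux; the empty shape gives $1$. For integers $u<v$, put
\[
 H_P(u,v)=\sum_{\substack{p_{u+1}<\cdots<p_v\ \text{in}\ P\\ c(p_k)=k\ \text{for all}\ k}}w(p_{u+1})\cdots w(p_v).
\]
We also set $H_P(u,u)=1$, and $H_P(u,v)=0$ for $u>v$.

\begin{prop}
\label{prop:key}
For every alphabet $P$ and all integers $\lambda_1\ge\cdots\ge\lambda_r\ge0$,
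\begin{equation}
\label{for:key}
 Z_P(\lambda)=\det\left[H_P(-j,\lambda_i-i)\right]_{1\le i,j\le r}.
\end{equation}
\end{prop}

\begin{proof}
Denote the determinant by $\Delta_P(\lambda)$; it makes sense for any $\lambda\in\mathbb{Z}^r$. We fix $r$ and use induction on the number of letters.

If $P$ is empty, then $H_P(u,v)=\delta_{u,v}$. For $\lambda=(0,\ldots,0)$ the matrix is the identity and both sides are $1$. For any other $\lambda$ the first row vanishes and both sides are $0$.

Now let $p$ be the largest letter of $P$, and let $Q=P\setminus\{p\}$. In an increasing sequence, $p$ can only come last. Hence
\begin{equation}
\label{for:Hrec}
 H_P(u,v)=H_Q(u,v)+\delta_{v,c(p)}\,w(p)\,H_Q(u,v-1),
\end{equation}
which also holds trivially for $u\ge v$. Likewise, in a $P$-tableau, $p$ can only occupy a corner $(i,\lambda_i)$ with $\lambda_i-i=c(p)$.

The numbers $\lambda_1-1,\ldots,\lambda_r-r$ are distinct. If none of them equals $c(p)$, then neither side of \eqref{for:key} changes when $P$ is replaced by $Q$, and we are done. Otherwise $\lambda_i-i=c(p)$ for exactly one $i$. Let $\lambda^-$ be $\lambda$ with $\lambda_i$ lowered by $1$. The last term of \eqref{for:Hrec} appears only in the $i$th row of the matrix, so linearity in that row gives
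\begin{equation}
\label{for:Drec}
 \Delta_P(\lambda)=\Delta_Q(\lambda)+w(p)\,\Delta_Q(\lambda^-).
\end{equation}
\begin{itemize}
\item[(i)] Suppose $\lambda_i>\lambda_{i+1}$. Then $(i,\lambda_i)$ is a corner. Removing it is a bijection from the $P$-tableaux of shape $\lambda$ containing $p$ onto the $Q$-tableaux of shape $\lambda^-$. Thus $Z_P(\lambda)=Z_Q(\lambda)+w(p)Z_Q(\lambda^-)$.
\item[(ii)] Suppose $\lambda_i=\lambda_{i+1}$. Then row $i$ has no corner, so $Z_P(\lambda)=Z_Q(\lambda)$. Also $\Delta_Q(\lambda^-)=0$: if $i<r$, its rows $i$ and $i+1$ agree, and if $i=r$, its last row has the entries $H_Q(-j,-r-1)=0$.
\end{itemize}
In both cases, \eqref{for:Drec} and the induction hypothesis give $Z_P(\lambda)=\Delta_P(\lambda)$.
\end{proof}

\begin{exam}
Let $\lambda=(2,2)$, so that only $c(p)=0$ and $c(p)=1$ matter. If $c(p)=0$, then $p$ may fill the box $(2,2)$, and both sides gain $w(p)$ times their value for $Q$ and $\lambda^-=(2,1)$. If $c(p)=1$, then $p$ cannot fill the box $(1,2)$, since the box below would need a larger letter. Correspondingly, $\lambda^-=(1,2)$ gives a matrix with two equal rows.
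\end{exam}

\subsection{A proof of the formulas of $H$-type and $E$-type}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{JT}]
Fix $N\ge1$. Order the set $P=\{1,\ldots,N\}\times\{1-r,\ldots,s-1\}$ lexicographically, and put $c(m,k)=k$ and $w(m,k)=m^{-a_k}$. Then
\begin{equation}
\label{for:lex}
 (m,k)<(m',k+1)\iff m\le m',\qquad (m,k)<(m',k-1)\iff m<m'.
\end{equation}
The number $j-i$ rises by $1$ at each step along a row and falls by $1$ at each step down a column. So the filling $t_{ij}=(m_{ij},j-i)$ is a $P$-tableau exactly when $(m_{ij})$ is semi-standard with entries at most $N$, and $Z_P(\lambda)=\zeta^N_\lambda({\pmb s})$. By the first equivalence in \eqref{for:lex}, Proposition~\ref{prop:key} now reads
\begin{equation}
\label{for:HN}
 \zeta^N_\lambda({\pmb s})=\det\left[\zeta^{N\star}(a_{1-j},a_{2-j},\ldots,a_{\lambda_i-i})\right]_{1\le i,j\le r}.
\end{equation}

Let $P'$ be $P$ with the same order and weights, but with all contents negated. The $P'$-tableaux of shape $\lambda'$ are precisely the transposes of the $P$-tableaux of shape $\lambda$, so $Z_{P'}(\lambda')=\zeta^N_\lambda({\pmb s})$. By the second equivalence in \eqref{for:lex}, Proposition~\ref{prop:key} for $P'$ and $\lambda'$ reads
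\begin{equation}
\label{for:EN}
 \zeta^N_\lambda({\pmb s})=\det\left[\zeta^{N}(a_{j-1},a_{j-2},\ldots,a_{i-\lambda'_i})\right]_{1\le i,j\le s}.
\end{equation}

Finally, let $N\to\infty$. Every $a_k$ has real part at least $1$. In the $i$th row, each nonempty list of arguments ends with $a_{\lambda_i-i}=s_{i,\lambda_i}$ in \eqref{for:HN}, and with $a_{i-\lambda'_i}=s_{\lambda'_i,i}$ in \eqref{for:EN}. These have real part greater than $1$ under the hypotheses of (1) and (2), respectively. Hence Lemma~\ref{lem:conv} applies to the left-hand side and to the entries, and we obtain \eqref{Htype} and \eqref{Etype}.
\end{proof}

\begin{rmk}
\label{rmk:credit}
The finite identities \eqref{for:HN} and \eqref{for:EN} are in \cite{NPY}, and for general weights they go back to \cite{NNSY}, for which we rely on the accounts in \cite[Section~4]{NPY} and \cite[Section~2]{TY}. Indeed, \eqref{for:Hrec} says that $[H_P(u,v)]_{u,v}$ is an ordered product of elementary matrices $I+w(p)E_{c(p)-1,c(p)}$. For the alphabets $P$ and $P'$ above, these are the two products considered in \cite{NNSY}.

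The individual devices are also classical. The operators which add or remove one box on a given diagonal are well known (see, e.g., Fomin and Greene \cite{FG}), as is their realization by elementary matrices acting on minors. Breaking ties among equal entries from left to right is the standardization of Schensted \cite{S}. Jacobi-Trudi identities have been proved by comparing recurrences before, for example by Wachs \cite{W} for flagged Schur functions and by Nenashev \cite{N} for ordinary ones. What we contribute is the combination: with the pair (entry, diagonal) as the letter, an induction on letters moves only one box at a time, and the $E$-type formula is the transpose of the $H$-type one.
\end{rmk}

\section{Jacobi-Trudi formulas of skew type}
\label{sec:skew}

Let $\lambda$ and $\mu$ be partitions, both written with $r$ parts, zeros being allowed. If $\mu\subset\lambda$, define $Z_P(\lambda/\mu)$ as before, using fillings of $D(\lambda)\setminus D(\mu)$. Otherwise put $Z_P(\lambda/\mu)=0$.

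\begin{prop}
\label{prop:skew}
For every alphabet $P$,
\[
 Z_P(\lambda/\mu)=\det\left[H_P(\mu_j-j,\lambda_i-i)\right]_{1\le i,j\le r}.
\]
\end{prop}

\begin{proof}
Fix $\mu$ and follow the proof of Proposition~\ref{prop:key}, with $\mu_j-j$ in place of $-j$. For empty $P$, the matrix is the identity if $\lambda=\mu$. If $\lambda\ne\mu$, some $\lambda_i-i$ differs from every $\mu_j-j$, which gives a zero row.

In the induction step, $p$ can still only occupy a corner of $\lambda$, and \eqref{for:Drec} is unchanged. In case (i), the same bijection applies if $\mu\subset\lambda^-$. If $\mu\not\subset\lambda^-$, then either $\mu\not\subset\lambda$ or $(i,\lambda_i)\in D(\mu)$. Then no tableau contains $p$ and $Z_Q(\lambda^-/\mu)=0$, so the recurrence in (i) again holds. Case (ii) is unchanged, since $\mu_j-j>-r-1$.
\end{proof}

Let $\mu\subset\lambda$ and $s=\lambda_1$, take any complex numbers $a_k$, and put $s_{ij}=a_{j-i}$. With the alphabets $P$ and $P'$ of Section~\ref{subsec:proof}, Proposition~\ref{prop:skew} expresses the truncated sum over semi-standard tableaux of shape $\lambda/\mu$ as
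\begin{align*}
 \zeta^N_{\lambda/\mu}({\pmb s})
&=\det\left[\zeta^{N\star}(a_{\mu_j-j+1},a_{\mu_j-j+2},\ldots,a_{\lambda_i-i})\right]_{1\le i,j\le r}\\
&=\det\left[\zeta^{N}(a_{j-\mu'_j-1},a_{j-\mu'_j-2},\ldots,a_{i-\lambda'_i})\right]_{1\le i,j\le s}.
\end{align*}
The proof of Lemma~\ref{lem:conv} applies verbatim to skew shapes. We may therefore let $N\to\infty$ when all $\Re(a_k)\ge1$ and, respectively, all $\Re(a_{\lambda_i-i})>1$ or all $\Re(a_{i-\lambda'_i})>1$. This gives the skew Jacobi-Trudi formulas of \cite[Section~4]{NPY}.

\begin{rmk}
Taking instead $w(m,k)=x_m^{\gamma_k}$, with variables $x_m$ and positive integers $\gamma_k$, and letting $N\to\infty$ coefficientwise, one obtains the Jacobi-Trudi formulas for the Schur type quasi-symmetric functions of \cite[Section~5]{NPY}.
\end{rmk}

\end{document}
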